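\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\def\diam{{\rm diam}}

\begin{document}

\title{Capturing an Evader in Polygonal Environments: \\
How Many Moves Are Needed?}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An evader and a team of equally fast pursuers take turns moving in a polygon with
$h$ holes and geodesic diameter $D$, and everyone knows all the positions. Three
pursuers are known to win. How long does the capture take? The original bound
was $O(nD^2)$ moves for a polygon with $n$ vertices, and the best later bound we
know of is $O(hD+D^2)$. We prove that \emph{three} pursuers need only $O((h+1)D)$
moves, and that \emph{four} need only $O(D\log (h+2))$. More generally, for every
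$k\ge 4$ the worst-case capture time of $k$ pursuers is
$\Theta\bigl(D\,(1+\log (h+1)/\log k)\bigr)$. The strategies are deterministic,
capture is exact, and nothing is assumed about the number of vertices or the size
of the polygon's features. For three pursuers the dependence on $D$ is optimal, but
we do not determine the dependence on $h$, which lies between $\log h$ and $h$.
\end{abstract}

\section{Introduction}

In Rado's Lion-and-Man problem, a lion chases an equally fast man around a closed
arena. The man survives if time is continuous, but a lion that moves in alternating
turns with him can force a capture, as in Sgall's solution of Gale's
problem~\cite{sgall}. The turn-based game has since become a standard model of
pursuit in geometric environments. One pursuer wins in a polygon without
holes~\cite{IKK}. With holes, three pursuers are sufficient and can be necessary.
This was proved by Klein and Suri~\cite{KS}, and sufficiency was obtained
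independently by Bhadauria and Isler~\cite{BI}; see also the joint
version~\cite{BKIS}.

These results settle the size of the team, and our subject is the \emph{length} of
the pursuit. The main theorem of~\cite{KS} gives $O(nD^2)$ moves in a polygon with
$n$ vertices and diameter $D$. Beveridge and Cai~\cite{BC} give $O(hD+D^2)$ for a
domain with $h$ holes. The term $D^2$ is the cost of a chase by a single pursuer in
a hole-free region, and the factor $h$ comes from dealing with the holes one at a
time. We show that the first cost can be avoided altogether, and that one extra
pursuer reduces the second to a logarithm, which is the best possible.

\subsection{Our Contribution}

We prove the following bounds on the number of moves.
\begin{itemize}
\item Three pursuers capture the evader in $O((h+1)D)$ moves
(Theorem~\ref{thm:three}). This is optimal for every fixed $h$. It improves
on~\cite{BC} whenever $h=o(D)$, and has the same order otherwise.
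\item Four pursuers capture the evader in $O(D\log(h+2))$ moves
(Theorem~\ref{thm:four}), and $k\ge4$ pursuers in $O(D(1+\log(h+1)/\log k))$ moves
(Theorem~\ref{thm:many}).
\item The last bound is tight in $D$, $h$ and $k$ simultaneously
(Theorem~\ref{thm:lower}).
\end{itemize}
All implied constants are absolute. The four-pursuer argument also shows that four
cops catch a robber on a connected $n$-vertex planar graph of diameter $D$ in
$O(D\log n)$ rounds (Corollary~\ref{cor:graph}).

\subsection{Related Work}

Confining an evader by guarding shortest paths goes back to the theorem of Aigner
and Fromme~\cite{AF} that three cops win on a planar graph. It underlies the
results of~\cite{BC,BI,BKIS,KS}, as well as work on surfaces~\cite{KSsurf,mohar,NI}.
The closest of these to our four-pursuer strategy is that of Klein and
Suri~\cite{KSsurf} on polyhedral surfaces of genus zero. They keep the evader
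inside a loop of two or three shortest paths, and obtain a number of moves
polynomial in the size of the surface. We use the same invariant. What we add is a
way to make the cuts balanced while keeping the paths short.

Balanced cuts made of shortest paths are familiar from the planar separators of
Lipton and Tarjan~\cite{LT} and Thorup~\cite{thorup}. For planar graphs, Bonato,
P\'erez-Gim\'enez, Pra{\l}at and Reiniger~\cite{BPPR} prove that three cops win in
$(D+1)n$ rounds, and that $12\sqrt n$ cops win in $O(D\log n)$ rounds.

In hole-free regions we borrow the idea of the \emph{rook's strategy} of Noori and
Isler, in which a pursuer holds a straight frontier and pushes it forward when it
can. Berry et al.~\cite{berry} use it, with line-of-sight visibility and a positive
capture radius, to obtain a time of $O(n+\mbox{area})$ in monotone and scallop
polygons. We use two such frontiers with different directions. Our lower bound
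turns a planar graph into a polygon with thin corridors, as in~\cite{AHRW,KS}.

\section{The Problem Formulation}

The environment is a closed connected polygon $P$ whose boundary consists of $h+1$
disjoint simple closed curves. We write $d$ for the shortest path distance in $P$,
and $D$ for the larger of $1$ and the diameter of $P$ under $d$.\footnote{In~\cite{KS}
the diameter is measured between vertices. Triangulating $P$ shows that the two
definitions differ by a factor of at most three.} In each turn the evader $e$ moves
a distance of at most one, and then all the pursuers $p_1,p_2,\ldots$ do the same.
All positions are known to everyone. The evader is \emph{captured} when a pursuer
moves to its position. Our upper bounds hold for any starting positions.

We picture the $i$th move of each player as a polygonal path, traversed at speed at
most one during the time interval $[i-1,i]$. The pursuers choose their paths for
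this interval knowing the evader's. A \emph{target} is a point that is determined
by the evader's position and moves at speed at most one. A pursuer \emph{meets} a
target if they are in the same place at the same time, and it can follow the target
from then on. In particular, meeting the evader yields a capture in the same turn.

For a path $\Pi$, we write $|\Pi|$ for its length, $\Pi(u,v)$ for its subpath from
$u$ to $v$, and $\Pi^{-1}$ for its reversal. Juxtaposition denotes concatenation.

\subsection{The High Level Strategy for Capture}

Both strategies keep the evader in a shrinking region with a guarded boundary, and
each shrinking step takes $O(D)$ moves. With three pursuers, the boundary consists
of two paths that are shortest in \emph{all} of $P$, and so have length at most $D$.
Every three steps remove a hole from the region. The difficult step replaces both
paths at once, and uses a linear-time method of clearing the hole-free area between
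the old paths and the new ones.

With four pursuers, the boundary consists of up to three paths that are shortest
only within the region. This freedom lets us discard a constant fraction of the
holes in a constant number of steps. Such paths can grow long, so we also need steps
that shorten them.

\subsection{Caps, Cells and Path Guarding}

It is convenient to complete $P$ to a polyhedral sphere $\Sigma$. To each boundary
curve $C$ we glue the flat cylinder $C\times[0,D]$, called a \emph{collar}. We close
its far end with a cone of isosceles triangles having legs of length $D$ and bases
of length at most $D$. The open disk added along $C$ is a \emph{cap}, and the tip of
the cone is its \emph{apex}. The \emph{meridian} of a point of $C$ runs straight up
the collar and then straight to the apex. The players never enter the caps.

A path through a cap with both ends on $C$ either has length at least $2D$, or
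stays in the collar and projects to a path in $C$ that is no longer. Hence
\emph{distances between points of $P$ are the same in $\Sigma$ as in $P$}. Every
point of $\Sigma$ is within $2D$ of $P$, so $\diam(\Sigma)\le 5D$.

A \emph{cell} is a face of a connected polygonal graph in $\Sigma$, completed in
its own path metric. Thus a cell $\Delta$ is a closed disk, cut open wherever its
boundary touches itself. We write $d_\Delta$ for its metric. The \emph{holes} of
$\Delta$ are the caps contained in its interior. We use three elementary
consequences of the Jordan curve theorem.

\begin{description}
\item[(F1) Cuts.] Let $\Pi$ be a simple polygonal path in $\Delta$ between two
distinct boundary points, which divide $\partial\Delta$ into a left and a right arc.
Each face into which $\Pi$ cuts $\Delta$ is bounded by one subpath of $\Pi$ and one
subpath of one of these arcs. It lies \emph{left} or \emph{right} of $\Pi$
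accordingly.

\item[(F2) Chains.] Two shortest paths with the same start visit their common points
in the same order. If they also have the same end, their union is therefore a
\emph{chain}: a sequence of common subpaths and simple closed curves. In a disk, each
of these curves bounds a \emph{lens}, which has two \emph{tips}. Suppose the chain
starts on the boundary of the disk. Then the part before a lens is outside that lens,
but the part after it may be inside. The chain is \emph{plain} if it never continues
into a lens, as is automatic if it also ends on the boundary. The lenses of a plain
chain have disjoint interiors. The walk around its outside consists of two
\emph{flanks}, which are obtained from the two paths by exchanging the sides of some
lenses, and so are shortest paths too.

\item[(F3) Insides.] For a closed polygonal curve $\Gamma$ in $\Delta$, let
$I(\Gamma)$ be the set of points around which $\Gamma$ winds an odd number of times.
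Adding curves modulo two takes the symmetric difference of these sets, up to measure
zero. The area of $I(\Gamma)$, and its mass under any measure with a bounded density,
are continuous under uniform convergence to a polygonal curve.
\end{description}

\begin{definition}
{\bf (Shadow.)} A \emph{shadow} of a target for a path $J$ is a point that moves at
speed at most one along a path containing $J$, and coincides with the target whenever
the target is on $J$. A pursuer \emph{guards} $J$ by following a shadow. The evader is
\emph{trapped} in a cell $\Delta$ if it lies in the interior of $\Delta$ and the part
of $\partial\Delta$ in $P$ is guarded.
\end{definition}

\begin{lemma}\label{lem:switch}
A pursuer on a path $\Pi$ can meet any target moving along $\Pi$ within time $|\Pi|$.
In particular, a guard of $J\subseteq\Pi$ can switch from one shadow on $\Pi$ to
another within time $|\Pi|$, and $J$ remains guarded during the switch.
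\end{lemma}

\begin{proof}
The pursuer walks toward the target at full speed. During a switch the old shadow
cannot overtake it, so it stays between the two shadows. Whenever these coincide, the
pursuer is there too.
\end{proof}

\begin{lemma}\label{lem:guard}
Let $\Delta$ be either $\Sigma$ or a cell in which the evader is trapped, and let
$\Pi$ be a shortest path in $\Delta$. Within time $D+|\Pi|$, a free pursuer can guard
all the points of $\Pi$ that lie in $P$. It can continue to do so as long as the
evader stays in $\Delta$.
\end{lemma}

\begin{proof}
Parametrize $\Pi$ by arc length from its start $x$. The parameter
$s(e)=\min\{d_\Delta(x,e),|\Pi|\}$ changes at speed at most one, and $\Pi(s(e))=e$
whenever $e$ is on $\Pi$. We call this the \emph{standard} shadow.

Replace each excursion of $\Pi$ through a cap by a shortest path of $P$ with the same
ends, traversed over the same parameter interval. Replace an initial or final piece
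in a cap by a stationary point. Since the caps create no shortcuts, this gives a
$1$-Lipschitz map $\rho:[0,|\Pi|]\to P$ that agrees with $\Pi$ wherever $\Pi$ is in
$P$. The pursuer goes to $\rho(0)$, catches the parameter $s(e)$ as in
Lemma~\ref{lem:switch}, and then stays at $\rho(s(e))$.
\end{proof}

\section{Linear-Time Capture in Hole-Free Regions}

A \emph{flat disk} $S$ is a simply-connected polygon in $P$, cut open wherever its
boundary touches itself. It is a CAT(0) space, and we use the following standard
facts~\cite[Chapters II.1 and II.2]{BH}. The shortest path $[u,v]$ in $S$ is unique
and depends continuously on $u$ and $v$. A set is \emph{convex} if it contains the
shortest path between any two of its points. The nearest point projection $\pi_K$
onto a nonempty closed convex set $K$ is $1$-Lipschitz, and is constant on
$[\pi_K(q),q]$. For $q\notin K$, a point $c\in K$ equals $\pi_K(q)$ exactly when
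$[c,q]$ makes an angle of at least $\pi/2$ with $[c,w]$ for every $w\ne c$ in $K$.

The \emph{frontier} of a set is its boundary relative to $S$. A closed set whose
frontier lies in a convex subset of it is convex, because a shortest path cannot
leave that subset and return.

\subsection{One Guard and One Free Pursuer}

A \emph{frame} is a pair of perpendicular directions, which we call horizontal and
vertical. A nonempty closed convex set $K\subseteq S$ is \emph{aligned} with the frame
if its frontier is covered by finitely many horizontal and vertical segments
(possibly points) contained in $K$.

\begin{lemma}\label{lem:aligned}
Let $K$ be aligned, and let $e\notin K$ be a target in $S$.
\begin{enumerate}
\item[(a)] While $e$ moves outside $K$ with velocity $(v_1,v_2)$ in the frame, the
speed of $\pi_K(e)$ is at most $\max\{|v_1|,|v_2|\}$ at almost all times.
\item[(b)] There is an aligned set $K'$ that contains the $\frac1{60}$-neighborhood of
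$K$ and satisfies $d_S(\pi_K(e),\pi_{K'}(e))\le\frac1{15}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The projection lies on one of the covering segments. Let $F$ be the finite set
consisting of their endpoints and the feet of the perpendiculars dropped on them from
the vertices of $S$. The projection has velocity zero at almost all times at which it
is in $F$. At any other time it is interior to a covering segment, say a horizontal
one. Then $[\pi_K(e),e]$ starts vertically and meets no vertex, so it is a vertical
segment. At almost all such times the projection has velocity $(v_1,0)$.

(b) Let $c=\pi_K(e)$. A \emph{chord} is a horizontal or vertical segment that has both
ends on $\partial S$ and is otherwise interior. We consider only generic chords,
ignoring finitely many coordinates. A chord cuts $S$ into two convex halves, and a
shortest path crosses it at most once. We claim:
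\begin{equation}\label{eq:gate}
\mbox{a generic chord that meets $[\pi_K(e),e]$ is disjoint from $K$.}
\end{equation}
Suppose a vertical chord meets $[c,e]$ at $q$ and also meets $K$. Let $w$ be the point
of $K$ on the chord nearest to $q$. By genericity, $w$ is interior to a horizontal
segment contained in $K$. By convexity, $K$ has no point near $w$ strictly on $q$'s
side of that segment. The angle criterion gives $w=\pi_K(q)=c$, contrary to
genericity. This proves~(\ref{eq:gate}).

The \emph{horizontal variation} of a path is the total variation of its horizontal
coordinate. It equals the integral, over $\xi$, of the number of crossings of the path
with vertical chords of abscissa $\xi$. If the horizontal variation of $[c,e]$ is at
most $\frac1{30}$, let $H_1=S$. Otherwise choose a vertical chord $\chi$ that crosses
$[c,e]$ where the horizontal variation from $c$ is between $\frac1{60}$ and
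$\frac1{30}$, and let $H_1$ be its closed half containing $c$. By~(\ref{eq:gate}),
every vertical chord that crosses $[c,e]$ before $\chi$ separates $K$ from
$S\setminus H_1$. Hence $H_1$ contains the $\frac1{60}$-neighborhood of $K$. Define
$H_2$ in the same way with the two directions exchanged. The set $K'=H_1\cap H_2$ is
aligned.

Let $c'=\pi_{K'}(e)$, and consider a generic vertical chord that crosses $[c,c']$. It
meets $K'$, so it misses $[c',e]$, by~(\ref{eq:gate}) applied to $K'$ (or trivially,
if $c'=e$). It therefore separates $c$ from $e$. It also lies in $H_1$, so it crosses
$[c,e]\cap H_1$. Thus the horizontal variation of $[c,c']$ is at most $\frac1{30}$.
The same holds for the vertical variation, and so $d_S(c,c')\le\frac1{15}$.
\end{proof}

\begin{lemma}\label{lem:rooks}
Let $e$ be a target in a flat disk $S$, and let $K\subseteq S$ be closed and convex.
Suppose $p_1$ follows $\pi_K(e)$ and $p_2$ is free. Then one of them can meet $e$
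within $O(D+\diam(S))$ moves, and no later than the first time $e$ is in $K$.
\end{lemma}

\begin{proof}
First $p_2$ walks to a point of $S$, and we let $K_2$ consist of this point. At the
start of the next turn, let $c=\pi_K(e)\neq e$. Choose the first frame so that $[c,e]$
leaves $c$ vertically, and obtain the second frame by a rotation through $\pi/4$. The
set $K_2$ is aligned with the second frame.

Let $K_1$ consist of $c$ and all $q$ for which $[c,q]$ makes an angle of at least
$\pi/2$ with $[c,e]$. This closed set contains $K$. If $q\ne c$ is on its frontier,
then the angle is exactly $\pi/2$. Moreover, $[c,q]$ is straight: if it bent at a
vertex, the shortest paths to all nearby points would start in the same way. So the
frontier lies in a horizontal segment through $c$ that is contained in $K_1$. It
follows that $K_1$ is convex and aligned with the first frame, and that
$\pi_{K_1}(e)=c$.

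We maintain $p_i=\pi_{K_i}(e)$ at the end of every turn. If the target enters $K_i$
during a turn, then $p_i$ meets it by following the projection. Suppose it enters
neither set. Any direction makes angles $\varphi$ and $\pi/4-\varphi$ with the nearest
axes of the two frames, and $\cos\varphi+\cos(\pi/4-\varphi)\le2\cos(\pi/8)$. By
Lemma~\ref{lem:aligned}(a), one of the two projections travels at most
$\cos(\pi/8)<1-\frac1{15}$ in this turn. The corresponding pursuer can therefore
replace $K_i$ by the set $K_i'$ of Lemma~\ref{lem:aligned}(b) and still reach the
projection. After $120\,\diam(S)+2$ such turns one of the two sets is all of $S$, and
its pursuer is at $e$.
\end{proof}

\subsection{Two Guards and No Free Pursuer}

With only three pursuers we must also handle the case in which both of the available
pursuers are guarding paths, and these paths may be almost parallel.

\begin{lemma}\label{lem:twoguards}
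Let $S$ be a flat disk of diameter $O(D)$, and let $L=[y,u]$ and $R=[y,v]$ be arcs of
$\partial S$ that share only $y$. Suppose $p_1$ and $p_2$ guard $L$ and $R$ against a
target $e$ in $S$, moving along paths of length $O(D)$. Then one of them can meet $e$
within $O(D)$ moves, and no later than the first time $e$ is on $L\cup R$.
\end{lemma}

\begin{proof}
Let $M=[u,v]$, and let $T$ consist of $L$, $R$, $M$ and the region they enclose. Its
frontier lies in $M$, so $T$ is convex. Put $e^*=\pi_T(e)$. It suffices to meet $e^*$
no later than $e$ touches $L\cup R$, since Lemma~\ref{lem:rooks} with $K=T$ then
finishes the job. If $M=L\cup R$, the guards switch to $\pi_L(e^*)$ and $\pi_R(e^*)$,
one of which is $e^*$.

Otherwise $T$ consists of the \emph{tails} $L\cap M$ and $R\cap M$, and a disk $T_0$
with corners $y,u_0,v_0$ and sides $L_0\subseteq L$, $R_0\subseteq R$,
$M_0\subseteq M$. Away from the corners, the interior angles of $T_0$ are at least
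$\pi$. Thus $T_0$ is a pseudo-triangle~\cite{RSS}: it is the straight triangle
$yu_0v_0$ with a convex \emph{pocket}, possibly empty, removed along each side. The
rest of the proof takes place in the plane, and ``nearest'' refers to Euclidean
distance.

\emph{Straightening the guarded paths.} For $e^*\in T_0$, the nearest point of the
convex hull of $L_0$ lies on $L_0$. Extend this map by the identity on the tail of $L$
and by a constant on the tail of $R$. This gives a shadow for $L$, and $p_1$ switches
to it. The pursuer $p_2$ does the same for $R$. If $e^*$ has not been met by the start
of the next turn, it lies in $T_0\setminus(L_0\cup R_0)$.

Let $a$ be the line through $p_1$ perpendicular to $p_1e^*$, except that if $p_1$ is
at an end of $L_0$, we let $a$ contain the edge of $L_0$ at that end. In both cases
$a$ is tangent to $L_0$ and has $e^*$ strictly on its other side. Moreover,
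$a\cap T_0$ is a segment, and $p_1$ is the point of this segment nearest to $e^*$.
Define the line $b$ in the same way for $p_2$.

Of the three corners, the open half-plane of $a$ containing $e^*$ contains only $v_0$,
and that of $b$ contains only $u_0$. Together they cut from $yu_0v_0$ a triangle with
sides on $a$, $b$ and $u_0v_0$. Removing the pocket of $M_0$ from it leaves a region
$W\subseteq T_0$ containing $e^*$. This region is bounded by a segment of $a$, a
segment of $b$, and a subpath of $M_0$. We call the two segments \emph{doors}. By
Lemma~\ref{lem:switch}, $p_1$ can switch from the nearest point of $a\cap T_0$ to the
nearest point of its door, and likewise $p_2$. The target $e^*$ cannot reach $L\cup R$
without touching a door.

\emph{Closing the doors.} Let $\theta\in(0,\pi/2]$ be the smaller angle between $a$ and
$b$. If $e^*$ touches a door during a turn, its guard meets it. Otherwise, the
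displacement of $e^*$ in this turn has a component of length at most $\cos(\theta/2)$
along one of the two lines, say $a$.

During the turn we slide the door of $p_1$ into $W$, keeping it parallel to $a$. One
end moves along the other door and one along $M_0$, and we make their speeds add up to
$\frac12$. The speed of the door in its normal direction is then at most
$\frac12\sin\theta\le\sin(\theta/2)$. The pursuer $p_1$ stays on the moving door. Its
coordinate along $a$ is the median of three numbers: the coordinates of the two ends
of the door, and the linear interpolation between the old and new coordinates of
$e^*$. This median changes at speed at most
$\max\{\frac12,\cos(\theta/2)\}=\cos(\theta/2)$. So $p_1$ moves at speed at most one,
and ends the turn at the point of its new door nearest to $e^*$. If the door reaches
the new position of $e^*$, we stop it there, and $p_1$ ends the turn at $e^*$.
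Meanwhile $p_2$ moves to the nearest point of its shortened door, which is at most one
unit away.

The sliding door never gets longer, because its length is a nonnegative convex
function of its offset and vanishes when $W$ is exhausted. Hence each turn that does
not meet $e^*$ reduces the perimeter of $W$ by at least $\frac12$. The initial
perimeter is $O(D)$, and the lemma follows.
\end{proof}

\subsection{The Endgame}

\begin{lemma}\label{lem:endgame}
Suppose the evader is trapped in a cell $\Delta$ without holes, whose boundary is
divided into two or three arcs with one guard each. Suppose also that the part of
$\partial\Delta$ in $P$ consists of $m$ pieces, each of length $O(D)$. With one more
pursuer, the evader can be captured in $O((m+1)D)$ moves.
\end{lemma}

\begin{proof}
Let $Q$ be the evader's component of the part of $\Delta$ in $P$. It is
simply-connected, since a simple closed curve in $Q$ that enclosed a point of a cap
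would enclose the whole cap. If $m=0$ then $Q=P$. Otherwise, following a shortest path
of $P$ until it reaches $\partial\Delta$ shows that every point of $Q$ is within
distance $D$, inside $Q$, of one of the $m$ pieces. So $Q$ has diameter $O((m+1)D)$.

Let $S$ be the closure of the evader's component of $Q\setminus\partial\Delta$. As $Q$
is simply-connected, $S$ is a flat disk attached to the rest of $Q$ only at cut
points. Hence $\diam(S)=O((m+1)D)$.

Let $A$ be one of the guarded arcs. If $A$ misses $S$, its guard is free, and we let
$\sigma$ be any point of $S$. Otherwise let $\sigma$ be the shortest path in $S$ between
the first and last points of $A$ in $S$. The extra pursuer catches $\pi_\sigma(e)$ by
Lemma~\ref{lem:switch}. Now $\sigma$ separates $A\cap S$ from the rest of
$\partial\Delta\cap S$, so at least one of the old guards is no longer needed. We apply
Lemma~\ref{lem:rooks} with $K=\sigma$, while the remaining guards stay on their paths.
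\end{proof}

\section{Capture by 3 Pursuers in $O((h+1)D)$ Moves}\label{sec:three}

In this section ``shortest'' always means shortest in $P$. By Lemma~\ref{lem:guard}
with $\Delta=\Sigma$, a shortest path can be guarded within time $2D$, wherever the
evader is.

\subsection{Funnels and Lenses}

A \emph{ray} is a shortest path that ends on $\partial P$, followed by the meridian of
its endpoint. Guarding a ray means guarding its part in $P$. The evader will always be
trapped by two pursuers in a cell of one of two kinds:
\begin{itemize}
\item a \emph{lens}, bounded by two shortest paths $L$ and $R$ from $x$ to $y$ that are
otherwise disjoint;
\item a \emph{funnel}, bounded by two rays $L$ and $R$ from $x$ to the same apex. The
arc of $\partial P$ in the funnel between the two meridians is its \emph{wall}.
\end{itemize}
The first cell is the funnel obtained by cutting $\Sigma$ along the meridian of a point
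$x$ on the outer boundary of $P$. It has $h$ holes.

Every lens has a hole, because shortest paths in a flat disk are unique. In either kind
of cell, each point of $P$ is joined to $x$ by a shortest path lying in the cell. To
find one, follow any shortest path toward $x$ until it first hits $L$ or $R$, and then
follow that side.

\begin{lemma}\label{lem:funnel}
If the evader is trapped in a funnel with at least one hole, then in $O(D)$ moves three
pursuers can capture it or trap it in a subcell that is either a lens or a funnel with
fewer holes.
\end{lemma}

\begin{proof}
Consider the rays in the funnel from $x$ to its apex. If one of them has holes on both
sides, the free pursuer guards it. By (F1), the evader is then in a lens or a funnel
with fewer holes, and one of the three guards is free.

Otherwise every ray has all the holes on its right, as $L$ does, or all on its left, as
$R$ does. The wall points at which rays of these two types enter the cap form two
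nonempty sets that cover the wall. Both are closed, since a limit of shortest paths is
a shortest path. The wall is connected, so there are rays $\gamma_1$ and $\gamma_2$, of
the first and second type respectively, with the same meridian. Each lens between them
has a hole, and so has $\gamma_1$ as its left side.

The free pursuer guards $\gamma_1$. If the evader is on its left, it is in a hole-free
funnel. Otherwise the guard of $L$ is free, and guards $\gamma_2$. The evader is now in
a hole-free funnel to the right of $\gamma_2$, or in a lens between the two rays.
\end{proof}

\begin{definition}
{\bf (Rigid Lens.)} A lens with tips $x,y$ is \emph{rigid} if $y$ is not on the boundary
of any of its holes, and $L$ and $R$ are the only shortest paths in it from $x$ to $y$.
\end{definition}

\begin{lemma}\label{lem:nonrigid}
If the evader is trapped in a lens that is not rigid, then in $O(D)$ moves three
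pursuers can capture it or trap it in a subcell that is a lens or a funnel with fewer
holes.
\end{lemma}

\begin{proof}
If $y$ is on the boundary of a hole of the lens, cutting along the meridian of $y$ gives
a funnel with one hole fewer, and no move is needed. If there is a third shortest path
from $x$ to $y$, the free pursuer guards it. It cuts the lens into at least two lenses,
each of which has a hole.
\end{proof}

\subsection{Shrinking a Rigid Lens}

Let $\Delta$ be a rigid lens. Near $y$ it is a flat sector in $P$ of angle less than
$2\pi$. Any direction from $y$ into this sector makes an angle less than $\pi$ with $L$
or with $R$, which permits a shortcut. So \emph{no shortest path from $x$ continues into
$\Delta$ after reaching $y$}.

Next, suppose a shortest path $\alpha$ in $\Delta$ from $x$ meets $L$ at $v\ne x,y$. Then
$\alpha(x,v)L(v,y)$ is a shortest path other than $R$, so it equals $L$. The same holds
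with $L$ and $R$ exchanged. Thus \emph{a shortest path in $\Delta$ from $x$ never returns
to $\partial\Delta$ after leaving it}.

\begin{lemma}\label{lem:inner}
A rigid lens $\Delta$ contains a plain chain of two shortest paths from $x$ to an interior
point $z$ whose lenses contain all the holes of $\Delta$. Moreover, the chain can be
chosen to have either at least two lenses or a single lens that is not rigid.
\end{lemma}

\begin{proof}
Call two shortest paths $\alpha,\beta$ in $\Delta$ from $x$ to a common point an
\emph{enclosing pair} if $I(\alpha\beta^{-1})$ contains every hole of $\Delta$. The
\emph{area} of the pair is the area of this set.

We first show that a rigid lens has an enclosing pair of area smaller than its own. Take
a circular arc of radius $\varepsilon$ about $y$ that crosses the sector from $L$ to $R$.
By compactness and rigidity, when $\varepsilon$ is small, every shortest path in $\Delta$
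from $x$ to this arc is uniformly close to $L$ or to $R$. The endpoints of the paths of
these two types form two nonempty closed sets that cover the arc. So some point of the arc
is reached by a path close to $L$ and by a path close to $R$. These form an enclosing
pair. They avoid $y$, so the area of the pair is smaller than that of $\Delta$.

By compactness and (F3), there is an enclosing pair of minimum area. If its chain
continues into one of its lenses, truncate it at the far tip of the first such lens. The
result is a plain chain whose lenses contain all the holes.

Suppose this chain has a single lens $\Delta^*$, and that $\Delta^*$ is rigid. No shortest
path continues into $\Delta^*$ from its far tip, so no truncation occurred, and the minimum
area is that of $\Delta^*$. By the argument above, $\Delta^*$ has an enclosing pair of
smaller area, starting at its near tip $x^*$. For each point $q$ of $P$ in $\Delta^*$ we
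have $d(x,q)=d(x,x^*)+d(x^*,q)$, because this holds on $\partial\Delta^*$ and every path
from $x$ to $q$ meets $\partial\Delta^*$. Prefixing the common subpath from $x$ to $x^*$
therefore gives an enclosing pair of $\Delta$ with smaller area, a contradiction.

In particular the chain is not $L\cup R$, so its end $z$ is not $y$. Any other boundary
point is reached by only one shortest path in $\Delta$, so $z$ is interior.
\end{proof}

\begin{lemma}\label{lem:evict}
If the evader is trapped in a rigid lens $\Delta$, then in $O(D)$ moves three pursuers can
capture it or trap it in a lens of the chain of Lemma~\ref{lem:inner}.
\end{lemma}

\begin{proof}
Let $\alpha$ and $\beta$ be the left and right flanks of the chain. The chain meets
$\partial\Delta$ in initial subpaths $L(x,x_1)\subseteq\alpha$ and
$R(x,x_2)\subseteq\beta$, either of which may be trivial. The rest of $\partial\Delta$ is
a single arc, made of $L'=L(x_1,y)$ and $R'=R(x_2,y)$. So the chain cuts $\Delta$ into its
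lenses and one more cell $O$, whose boundary consists of $L'$, $R'$,
$\beta'=\beta(x_2,z)$ and $\alpha(x_1,z)$. The cell $O$ has no holes. It is therefore a
flat disk, with perimeter at most $4D$ and diameter $O(D)$.

By Lemma~\ref{lem:switch} we may assume that $p_1$ and $p_2$ follow the standard shadows on
$L$ and $R$. The pursuer $p_3$ guards $\alpha$. Define a target $\hat e$ by
\[
\hat e=\begin{cases}
e & \mbox{if $e$ is in $O$,}\\
\mbox{the standard shadow of $e$ on $\beta$} & \mbox{if $e$ is in a lens of the chain.}
\end{cases}
\]
Since $\alpha$ is guarded, the evader can pass between $O$ and a lens only through
$\beta'$, where the two definitions agree. So $\hat e$ moves continuously, at speed at most
one.

It suffices for $p_1$ or $p_2$ to meet $\hat e$ before the evader leaves $\Delta$. Indeed,
if $e$ is then in $O$, it is captured. If it is in a lens, that pursuer now guards $\beta$,
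the evader is trapped between $\alpha$ and $\beta$, and the other pursuer is free.

If initially $e$ is in a lens and $d(x,e)\le d(x,x_2)$, then $p_2$ is already at $\hat e$.
Otherwise $\hat e$ starts in $O$, and stays there at least until it first touches
$L'\cup R'$. The evader cannot leave $\Delta$ before that time: $L(x,x_1)$ is guarded by
$p_3$, and reaching $R(x,x_2)$ from a lens requires $\hat e$ to reach $x_2\in R'$.

When $\hat e$ is on $L'\cup R'$, either $\hat e=e$, or $\hat e=x_2$ and $d(x,e)=d(x,x_2)$.
In both cases the corresponding guard is at $\hat e$. So $p_1$ and $p_2$ guard $L'$ and $R'$
against $\hat e$, and Lemma~\ref{lem:twoguards} applied to $O$ completes the proof.
\end{proof}

\begin{theorem}\label{thm:three}
In any polygon with $h$ holes, three pursuers can capture the evader in $O((h+1)D)$ moves.
\end{theorem}

\begin{proof}
Starting from the initial funnel, we apply whichever of Lemmas~\ref{lem:funnel},
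\ref{lem:nonrigid} and~\ref{lem:evict} fits the current cell. Unless the number of holes
drops, a funnel is followed by a lens, and a rigid lens by one that is not rigid. A lens
that is not rigid always loses a hole. So after at most $3h$ steps of $O(D)$ moves each,
the evader is in a hole-free funnel. Lemma~\ref{lem:endgame}, with $m=1$, then captures it
in $O(D)$ moves.
\end{proof}

\section{Optimal Capture by 4 or More Pursuers}

\begin{definition}
{\bf (Pen.)} A \emph{pen} is a cell $\Delta$ whose boundary consists of two or three
\emph{sides}, each a shortest path in $\Delta$. The sides may pass through caps.
\end{definition}

Let $\mu$ be the measure on $\Sigma$ that spreads mass one uniformly over each cap. A pen of
mass less than one has no holes. In the next three lemmas the evader is trapped in a pen
$\Delta$ with sides of length at most $\ell$ and one guard per side. There are four pursuers
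in all, ``shortest'' means shortest in $\Delta$, and each conclusion holds unless the evader
is captured first.

Every point of $\Delta$ is within $\diam(\Sigma)\le5D$ of $\partial\Delta$, and so
\begin{equation}\label{eq:diam}
\diam(\Delta)\le \tfrac32\ell+10D .
\end{equation}
By Lemma~\ref{lem:guard}, any shortest path can be guarded in $O(\ell+D)$ moves.

\subsection{Balanced Cuts}

Assume $\mu(\Delta)>0$, and for a closed curve $\Gamma$ put
$\omega(\Gamma)=\mu(I(\Gamma))/\mu(\Delta)$.

\begin{lemma}\label{lem:threesides}
If $\Delta$ has three sides, then in $O(\ell+D)$ moves the evader can be trapped in a pen
inside $\Delta$ that has two sides or has mass at most $\frac12\mu(\Delta)$.
\end{lemma}

\begin{proof}
Let the corners be $a,b,c$, and consider the shortest paths from $a$ to the side $bc$, with
the side $ab$ on their left. Each has at most half the mass on its left, or at most half on
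its right. The endpoints of paths of these two types form two sets that cover $bc$. They
contain $b$ and $c$ respectively, and they are closed by (F3). So there are paths $\gamma_1$
and $\gamma_2$, of the first and second type, with the same endpoint.

The free pursuer guards $\gamma_1$. If the evader is on its left, then by (F1) it is in a pen
of at most half the mass. Otherwise the guard of $ab$ is free, and guards $\gamma_2$. The
evader is now in a pen of at most half the mass to the right of $\gamma_2$, or in a lens
between $\gamma_1$ and $\gamma_2$.
\end{proof}

A pen with two sides need not have any balanced cut consisting of one shortest path. However,
two pursuers are now free, and two paths suffice.

\begin{lemma}\label{lem:twosides}
If $\Delta$ has two sides, then in $O(\ell+D)$ moves the evader can be trapped in a pen inside
$\Delta$ of mass at most $\frac{31}{32}\mu(\Delta)$.
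\end{lemma}

\begin{proof}
Let the sides $L$ and $R$ run from $x$ to $y$. Define the \emph{balance} of a closed curve by
$B(\Gamma)=\min\{\omega(\Gamma),1-\omega(\Gamma)\}$. By (F3), $B$ is continuous, and is
subadditive when curves are added modulo two. For a path $\Pi$ from $x$ to $y$, write
$B(\Pi)=B(\Pi L^{-1})=B(\Pi R^{-1})$. If some shortest path from $x$ to $y$ has balance at
least $\frac1{32}$, we guard it and are done by (F1). Assume there is no such path.

\emph{Finding a balanced pair of paths.} Triangulate $\Delta$, with $x$ and $y$ among the
vertices, so finely that every triangle has less than a quarter of the mass. For each vertex
$v$ choose a shortest path $\gamma_v$ from $x$ to $v$. If $v$ is on the boundary, take a
subpath of $L$ or $R$, with $\gamma_y=L$. Each edge $uv$ gives a closed curve
$\Gamma_{uv}=\gamma_u\,(uv)\,\gamma_v^{-1}$. We claim that one of these has balance at least
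$\frac14$.

Suppose not, and call $uv$ \emph{heavy} if $\omega(\Gamma_{uv})>\frac34$. The three curves
belonging to a triangle add up to its boundary. Some point outside the triangle lies on the
majority side of all three curves, since the four exceptional sets each have less than a
quarter of the mass. So each triangle has an even number of heavy edges. Summing over the
triangles, $\partial\Delta$ has an even number of heavy edges. But it has exactly one, the
last edge of $R$. This proves the claim.

Letting the mesh tend to zero and passing to a subsequence, we obtain shortest paths
$\gamma,\gamma'$ from $x$ to a point $z$ with $B(\gamma'\gamma^{-1})\ge\frac14$. Let $\delta$
be a shortest path from $z$ to $y$. By subadditivity we may assume that
$B(\gamma\delta)\ge\frac18$.

Let $x'$ be the last point of $\gamma$ on $\partial\Delta$, say on $L$, and replace
$\gamma(x,x')$ by $L(x,x')$. This changes the balance by at most $B(\gamma(x,x')L(x',y))$,
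which is less than $\frac1{32}$ because that path is a shortest path from $x$ to $y$. In the
same way, we make $\delta$ follow a side from its first boundary point to $y$. Now
$B(\gamma\delta)>\frac1{16}$. The parity of the winding number is constant on each face into
which $\gamma\cup\delta$ cuts $\Delta$. So each of these faces has mass less than
$\frac{15}{16}\mu(\Delta)$.

\emph{Making the faces pens.} Let $w$ be the common point of $\gamma$ and $\delta$ farthest
from $z$. The path $\Pi=\gamma(x,w)\delta(w,y)$ is simple. By (F1), each face of $\Pi$ is
bounded by at most one subpath of $\gamma$, at most one of $\delta$, and one of $L$ or $R$.

If $w\ne z$, we must also account for the chain formed by $\gamma(w,z)$ and $\delta(z,w)$. It
meets $\Pi$ only at $w$. Also, $x'$ cannot come strictly after $w$ on $\gamma$, for then
\[
d_\Delta(z,y)=d_\Delta(z,w)+d_\Delta(w,y)=d_\Delta(z,x')+2d_\Delta(w,x')+d_\Delta(x',y)
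\]
would violate the triangle inequality. The same argument applies to $\delta$. So, apart from
$w$, the chain lies in the interior of a single face $F$ of $\Pi$.

Split the chain into plain chains $C_1,C_2,\ldots$ at the tips where it continues into a lens.
Thus $C_1$ hangs from $w$ inside $F$, and $C_{j+1}$ hangs inside the last lens of $C_j$, from
its far tip. Assign the flanks of $C_1$ to $\gamma$ and $\delta$ so that the boundary of what
remains of $F$ follows $\gamma$ out to the end of $C_1$ and follows $\delta$ back. Do the same
for $C_2$ inside the last lens of $C_1$, and so on. These exchanges preserve the set
$\gamma\cup\delta$, and both paths remain shortest. Afterwards every face is bounded by at most
one subpath of $\gamma$, at most one of $\delta$, and at most one of $L$ or $R$. So every face
is a pen.

The two free pursuers guard $\gamma$ and $\delta$, which traps the evader in one of these pens.
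\end{proof}

\subsection{Keeping the Paths Short}

\begin{lemma}\label{lem:shorten}
In $O(\ell+D)$ moves the evader can be trapped in a pen inside $\Delta$ whose sides have length
at most $\ell/2+30D$.
\end{lemma}

\begin{proof}
Let $ab$ be a longest side, of length $\ell_0\le\ell$, and let $m$ be its midpoint. Let $c$ be
the third corner, with $c=a$ if there are only two sides. Divide $\partial\Delta$ into the three
arcs $am$, $mb$ and $bca$. Their closed $5D$-neighborhoods cover the disk $\Delta$, so by the
covering form of Sperner's lemma they have a common point. Hence there are points $u\in am$,
$v\in mb$ and $m'\in bca$ at pairwise distances at most $10D$.

Since $ab$ is a shortest path, $m$ is within $5D$ of $u$ or of $v$, and so
$d_\Delta(m,m')\le15D$. Say $m'$ lies on $bc$; the other case is symmetric. Then
$d_\Delta(b,m')\ge\ell_0/2-15D$, and so $d_\Delta(m',c)\le\ell_0/2+15D$. Therefore
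$d_\Delta(m,c)\le\ell_0/2+30D$.

The free pursuer guards a shortest path from $c$ to $m$. By (F1), the evader is in a pen whose
sides lie on this path, on one half of $ab$, and on one other old side. Only the last can be
longer than $\ell/2+30D$. If it is, we repeat the construction once.
\end{proof}

\begin{theorem}\label{thm:four}
In any polygon with $h$ holes, four pursuers can capture the evader in $O(D\log(h+2))$ moves.
\end{theorem}

\begin{proof}
The first pen is $\Sigma$ cut along one edge of $P$, and it has mass $h+1$. We proceed in
rounds, each of which starts with sides of length at most $100D$. In a round we apply
Lemma~\ref{lem:threesides} if there are three sides, and then Lemma~\ref{lem:twosides} if there
are two. This multiplies the mass by at most $\frac{31}{32}$. By~(\ref{eq:diam}), the sides now
have length at most $250D$, and three applications of Lemma~\ref{lem:shorten} bring them below
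$100D$. A round takes $O(D)$ moves. After $O(\log(h+2))$ rounds the mass is less than one, and
the pen has no holes.

To apply Lemma~\ref{lem:endgame}, we bound the number of pieces of the boundary in $P$. Call a
boundary point of a pen \emph{reflex} if it lies in the interior of a collar and the pen's angle
there exceeds $\pi$. The interior of a collar is flat, so a shortest path in a pen can bend
there only at a reflex point. Consequently, a reflex point of a new pen is one of its corners or
lies at a reflex point of the previous pen. Each old reflex point accounts for at most one new
one, because its angle is at most $2\pi$. The number of reflex points thus grows by at most
three per step, and the last pen has $O(\log(h+2))$ of them.

Consider an excursion of one of its sides from $P$ into a cap and back. Either it reaches the
far end of the collar, and has length at least $2D$, or it bends at a highest point, which must
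be reflex. So there are $O(\log(h+2))$ excursions, and Lemma~\ref{lem:endgame} finishes the
pursuit in $O(D\log(h+2))$ moves.
\end{proof}

\begin{corollary}\label{cor:graph}
Four cops can catch a robber on any connected planar graph with $n\ge2$ vertices and diameter
$D$ in $O(D\log n)$ rounds.
\end{corollary}

\begin{proof}
Let $P$ be a plane drawing of the graph, with every edge given length one, and glue a cap along
each of the $O(n)$ facial walks. The proof of Theorem~\ref{thm:four} applies up to the endgame.
There the set $Q$ of Lemma~\ref{lem:endgame} is a tree of diameter $O(D\log n)$, and the free
pursuer wins by entering it and walking toward the robber.

The pursuers may stop inside edges, so each cop imitates its pursuer by moving to the last
vertex that the pursuer visited. This is a legal move, and the cop coincides with the pursuer
whenever the pursuer is at a vertex.
\end{proof}

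\subsection{Larger Teams}

\begin{theorem}\label{thm:many}
In any polygon with $h$ holes, $k\ge4$ pursuers can capture the evader in
$O(D(1+\log(h+1)/\log k))$ moves.
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:four} we may assume that $k\ge32$. Put $r=\lfloor k/8\rfloor-2\ge2$.

The paths chosen in a step of Section~\ref{sec:three} depend only on the current cell. So the
cells of that strategy form a rooted tree $\mathcal T$, in which the children of a cell are the
possible outcomes of its step. The children are subcells with disjoint interiors. The nonempty
sets of holes of the cells therefore form a laminar family, which has at most $2h$ members. Each
member belongs to at most three cells, and each cell has at most two hole-free children. Hence
$\mathcal T$ has $O(h+1)$ nodes.

The evader's \emph{location} is the deepest cell that contains it in its interior, or the root if
there is none. The boundaries in $P$ of a cell $v$ and of all its children lie on at most four
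shortest paths of $P$. We \emph{mark} $v$ by guarding these paths. This takes four pursuers and
$O(D)$ moves wherever the evader is, so many nodes can be marked simultaneously. While a set of
nodes is marked, the location remains at one marked node, or remains within one component of the
unmarked part of $\mathcal T$.

Suppose the location is in a component $U$ with at most two marked neighbors; initially
$U=\mathcal T$. Release all the other marks. Choose at most $r$ nodes of $U$ whose removal leaves
parts of size at most $|U|/r$. Add the old marks, close the set under lowest common ancestors, and
mark it. It has at most $2(r+2)$ nodes, so $k$ pursuers are enough. By the closure property, every
unmarked component again has at most two marked neighbors.

After at most $1+\log_r|\mathcal T|$ such rounds, the location is a marked node $v$. We keep $v$
marked, while three other pursuers guard its sides and carry out its step, or the endgame if $v$
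has no holes. The evader cannot end up in a child of $v$, so it is captured in $O(D)$ more moves.
\end{proof}

\section{Necessity of the Logarithmic Factor}

In the lower bound, the pursuers choose their starting positions and then the evader chooses its
own.

\begin{theorem}\label{thm:lower}
For all $k\ge2$, $h\ge0$ and $\lambda\ge2$, there is a polygon with at most $h$ holes and diameter
$D=\Theta(\lambda)$ in which $k$ pursuers need $\Omega(D(1+\log(h+1)/\log k))$ moves to capture
the evader.
\end{theorem}

\begin{proof}
Suppose $h\ge2(k+1)$, and let $t$ be the largest integer with $2(k+1)^t\le h$. Take the complete
$(k+1)$-ary tree of depth $t$ with edges of length $\lambda$. Join a new vertex $o$ to every tree
vertex by a \emph{spoke} of length $2\lambda$. The resulting graph $G$ is planar and has at most
$h$ bounded faces. If $h<2(k+1)$, take $t=1$ and omit $o$ and the spokes. In both cases $G$ has
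diameter between $2\lambda$ and $5\lambda$, and $t=\Omega(1+\log(h+1)/\log k)$.

Draw $G$ with polygonal edges of exactly these lengths, by making a small drawing and adding
zigzags. Put $\varepsilon=1/(4t+8)$. A sufficiently thin polygonal neighborhood $P$ of the drawing
has one hole for each bounded face, and has a retraction $f:P\to G$ with
$|d(u,v)-d_G(f(u),f(v))|\le\varepsilon$ for all $u,v\in P$.

Let $q_i(\tau)=f(p_i(\max\{\tau-1,0\}))$. Because of the delay, the evader knows $q_i(\tau)$ when it
chooses the move containing time $\tau$. In any time interval of length $s$, the displacement of
$q_i$ in $G$ is at most $s+\varepsilon$.

For a child $w$ of a tree vertex $v$, let the \emph{territory} of $w$ consist of the edge $vw$, the
subtree of $w$, and the spokes of that subtree, without $v$ and $o$. The $k+1$ children of $v$ have
disjoint territories, so at any time one of these contains no $q_i$. The evader starts at such a
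child of the root, at distance at least $\lambda$ from every $q_i$. Whenever it is at an internal
vertex, it proceeds at full speed to such a child of that vertex.

Suppose it leaves $v$ for $w$ at time $\tau$, when every $q_i$ is at distance at least $m$ from $v$,
where $m\le\lambda$. Let $u$ be the point of $vw$ at distance $s$ from $v$. A path from $q_i(\tau)$
to $u$ passes through $v$ or $o$, so its length is at least $\min\{m+s,2\lambda\}=m+s$. Hence the
evader stays at distance at least $m-\varepsilon$ from every $q_i$ until it reaches $w$.

The evader reaches a leaf at time $(t-1)\lambda$, and waits there for a further time $\lambda/4$.
Throughout, its distance from each actual pursuer is at least
$\frac34\lambda-1-(t+2)\varepsilon>0$. So capture takes more than $(t-\frac34)\lambda$ moves.
\end{proof}

\section{Closing Remarks}

For every team of $k\ge4$ pursuers, Theorems~\ref{thm:many} and~\ref{thm:lower} determine the
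worst-case capture time up to a constant factor. For three pursuers we have shown that it is linear
in the diameter, and that it lies between $\Omega(D\log(h+2))$ and $O((h+1)D)$. We have not been
able to close this gap. The balanced cut of Lemma~\ref{lem:twosides} occupies four pursuers at once,
and it can leave a region that takes three of them to hold. It remains open whether three pursuers
can achieve a logarithmic dependence on the number of holes by some other method.

\end{document}
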